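\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ent}{\operatorname{ent}}

\title{A short proof that colored domino tilings have completely positive entropy and are not Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By coloring the level sets of a tilted domino height function, Hoffman obtained a subshift of finite type with a measure of maximal entropy that has completely positive entropy and is not Bernoulli. We give a short proof of his theorem, for the same system and the same measure. A parity argument takes the place of conformal invariance, and an entropy inequality for two columns takes the place of the $\bar d$ and $\bar f$ metrics.
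\end{abstract}

\section{Introduction}

Let $A$ be a finite set and let $\Z^d$ act on $A^{\Z^d}$ by $(T^vz)_u=z_{u+v}$. A {\bf subshift of finite type} is the set of configurations that avoid all translates of finitely many finite patterns. An invariant probability measure on it is a {\bf measure of maximal entropy} if its entropy equals the topological entropy. A measure preserving action has {\bf completely positive entropy} if its only factor of entropy zero is the trivial one. It is {\bf Bernoulli} if it is isomorphic to an i.i.d.\ field. The second property implies the first.

When $d=1$ the two properties agree for measures of maximal entropy on subshifts of finite type, because the ergodic ones are Markov and mixing Markov shifts are Bernoulli \cite{FO}. The plane is different. Hoffman first separated the properties for Markov random fields \cite{H99}. He later separated them for measures of maximal entropy \cite{H}, using an extension of the domino shift called the {\bf colored domino tiling}. We reprove the latter result in full (Theorem \ref{main}).

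The proof in \cite{H}, which is the only earlier one we know, has two main parts. For completely positive entropy, Kenyon's conformal invariance theorem \cite{K} is used to find many nested cycles in the union of two tilings. The cycles show that the height at the origin is spread out even when the distant tiling is known. For the failure of the Bernoulli property, a $\bar d$ criterion from Ornstein theory is played against an estimate in the $\bar f$ metric.

We need none of these tools. If a tail event depended on the colors, the position of its most influential color would single out one level of the height function. This is impossible, because along a diagonal the height changes by $2$ modulo $4$ and by $0$ on average. Next, any two columns of a colored tiling spell the same random sequence, while distant columns of a factor of an i.i.d.\ field share little information per site. Apart from basic probability and the basic properties of entropy, we quote only Theorem \ref{quoted}. It concerns uncolored tilings and is also the starting point of \cite{H}.

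The construction, the entropy count, and the idea of reading the colors off a column are Hoffman's. The principle behind our parity argument, that a nonintegral slope obstructs localization of an integer height function, is due to Sheffield \cite{S05}. A one dimensional form appears in \cite{AGL}, and a similar parity contradiction is used in \cite{CPST}. We treat tail events through the relation of finite change and its cocycles, as in \cite{PS}. Proving entropy inequalities for factors of i.i.d.\ fields by local approximation is a standard method; see for example \cite{GH}.

Section \ref{domino} contains everything we use about uncolored tilings, including the parity argument. Section \ref{colored} recalls Hoffman's process, Section \ref{sft} codes it as a subshift of finite type, and Section \ref{entropy} shows that its entropy is maximal. The two main arguments are in Sections \ref{cpe} and \ref{notb}. Hoffman also asked for an example whose measure of maximal entropy is unique. We do not address that question.

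\section{Tilings, tails and the height function}\label{domino}

A {\bf domino tiling} is a partition of the squares $u+[0,1]^2$, $u\in\Z^2$, into pairs that share an edge. Let $x_u$ be the arrow pointing from the square $u+[0,1]^2$ to its partner. This identifies the set of tilings with a nearest neighbor subshift of finite type
$$X\subset\{\leftarrow,\rightarrow,\uparrow,\downarrow\}^{\Z^2}.$$

For a random field $(Z_v)_{v\in\Z^2}$ write $Z_\Lambda=(Z_v)_{v\in\Lambda}$. The field is {\bf Markov} if, for every finite $\Lambda$, the restrictions $Z_\Lambda$ and $Z_{\Lambda^c}$ are independent given $Z_{\partial\Lambda}$. Here $\partial\Lambda$ is the set of sites outside $\Lambda$ with a neighbor in $\Lambda$.

\begin{theorem}[\cite{BP,BS}]\label{quoted}
The subshift $X$ has exactly one measure of maximal entropy $\mu$. This measure is Bernoulli and Markov.
\end{theorem}

Uniqueness and the Bernoulli property are the theorem of Burton and Pemantle \cite{BP}, in the form quoted in \cite[Theorem 2.1]{H}; see \cite{S06} for a correction to the proof of uniqueness. The Markov property holds for every measure of maximal entropy on a nearest neighbor subshift of finite type \cite{BS,R}.

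Write $z\sim z'$ if two points of a subshift differ at only finitely many sites. A {\bf tail event} is a Borel set that is a union of $\sim$ classes. Equivalently, for every finite $\Lambda$ it is determined by the coordinates outside $\Lambda$. A measure has {\bf trivial tail} if every tail event has probability $0$ or $1$.

The next lemma is known \cite{C,dHS}, and its proof is short enough to include. Throughout, $H$ is Shannon entropy, $I$ is mutual information, logarithms have base $2$, and $B_n=\{0,\dots,n-1\}^2$.

\begin{lemma}\label{standard}
Let $(Z_v)_{v\in\Z^2}$ be a stationary field with a finite alphabet.
\begin{enumerate}
\item If it has trivial tail, then it has completely positive entropy.
\item If it is Markov and has completely positive entropy, then it has trivial tail.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite valued function $f$ of the field, put $f_v=f\circ T^v$. Completely positive entropy means that $H(f_{B_n})=o(n^2)$ only when $H(f)=0$.

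(1) Suppose $H(f)=3\epsilon>0$. Choose $f'$, depending on finitely many coordinates, with $H(f\mid f')<\epsilon$. By tail triviality and reverse martingale convergence there is an $m$ with $H(f'\mid f'_{m\Z^2\setminus\{0\}})>H(f')-\epsilon$. The chain rule gives
\begin{align*}
H(f_{B_{mn}})\ge H(f_{mB_n})&\ge H(f'_{mB_n})-n^2H(f'\mid f)\\
&\ge n^2\big(I(f;f')-\epsilon\big)\ge \epsilon n^2 .
\end{align*}

(2) Let $f$ be the indicator of a tail event. Then $f_{B_n}$ is a function of $Z_{B_n^c}$, so the Markov property gives $I(f_{B_n};Z_{B_n})\le H(Z_{\partial B_n})=O(n)$. By martingale convergence,
$$H(f_{B_n}\mid Z_{B_n})\le\sum_{v\in B_n}H(f\mid Z_{B_n-v})=o(n^2).$$
Adding the two bounds gives $H(f_{B_n})=o(n^2)$, so $f$ is almost surely constant.
\end{proof}

Theorem \ref{quoted} and part (2) of the lemma yield the following.

\begin{cor}\label{basetail}
The measure $\mu$ has trivial tail.
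\end{cor}

Paint the squares as a checkerboard, with $[0,1]^2$ white. The {\bf height function} $h_x:\Z^2\to\Z$ of a tiling $x$ is defined by $h_x(0,0)=0$ and the following rule. When an edge is traversed with a white square on the left, $h_x$ falls by $3$ if the edge bisects a domino and rises by $1$ otherwise. The changes around each square add to zero, so $h_x$ is well defined.

\begin{lemma}\label{height}
Let $x,x'\in X$ and $u,v\in\Z^2$.
\begin{enumerate}
\item If $v_1+v_2$ is even, then $h_{T^vx}(u)=h_x(u+v)-h_x(v)$.
\item Over two consecutive edges in a straight line, $h_x$ changes by $-4$, $0$ or $4$.
\item $h_x(1,1)=\pm2$, and each sign has $\mu$-probability $1/2$.
\item If $x\sim x'$, then outside a finite set $h_x-h_{x'}$ equals a constant $b(x,x')\in4\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translation by $v$ preserves the checkerboard.

(2) One edge has white on its left and contributes $1$ or $-3$. The other has white on its right and contributes $-1$ or $3$.

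(3) Following the bottom and right sides of $[0,1]^2$, we find that $h_x(1,1)=-2$ if $x_0\in\{\downarrow,\rightarrow\}$ and $h_x(1,1)=2$ otherwise. Each domino contains two opposite arrows, so by shift invariance opposite arrows are equally likely.

(4) Outside a large box the two functions have the same increments, and the complement of a box is connected. Since $1\equiv-3 \pmod 4$, they agree modulo $4$ everywhere.
\end{proof}

The next lemma replaces conformal invariance. It says that we cannot choose a reference level $\ell(x)$ in such a way that finite changes of $x$ leave $h_x-\ell(x)$ unchanged near infinity.

\begin{lemma}\label{nolevel}
Let $Y\subset X$ be a tail event and let $\ell:Y\to\Z$ be a Borel function with
$$\ell(x)-\ell(x')=b(x,x')\qquad\text{for all } x\sim x' \text{ in } Y.$$
Then $\mu(Y)=0$.
\end{lemma}

\begin{proof}
If not, then $\mu(Y)=1$ by Corollary \ref{basetail}. Let $R=T^{(1,1)}$. For $x\sim x'$, Lemma \ref{height}(1) at a distant point $u$ gives
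$$b(Rx,Rx')=b(x,x')-h_x(1,1)+h_{x'}(1,1).$$
Hence the function
$$h_x(1,1)+\ell(Rx)-\ell(x)$$
is constant on each $\sim$ class in $Y\cap R^{-1}Y$. By Corollary \ref{basetail} it is almost surely equal to a fixed integer $a$. Since $b$ takes values in $4\Z$, the residue of $\ell$ modulo $4$ is also constant on classes, and so almost surely constant. Therefore $a\equiv h_x(1,1)\equiv2\pmod4$. In particular $|a|\ge2$.

Suppose $a\ge2$. By Lemma \ref{height}(3), the difference $\ell(Rx)-\ell(x)=a-h_x(1,1)$ is almost surely nonnegative, and it is positive with probability at least $1/2$. This is impossible, because $\arctan\ell(Rx)$ and $\arctan\ell(x)$ have the same integral. The case $a\le-2$ is symmetric.
\end{proof}

\section{Hoffman's colored process}\label{colored}

Let $\PP$ be the law of fair coin tosses on $\{1,2\}^\Z$, and let $(\sigma c)_k=c_{k+1}$. We think of $c_k$ as the color of level $k$. For $v=(v_1,v_2)\in\Z^2$ put
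$$G_x(v)=h_x(2v)+8v_2 .$$
In the notation of \cite{H} this is $g_x(2v)$.

\begin{definition}
The {\bf colored domino tiling} is the space $X^*=X\times\{1,2\}^\Z$ with the measure $\mu^*=\mu\times\PP$ and the action
$$T_*^v(x,c)=\big(T^{2v}x,\ \sigma^{G_x(v)}c\big),\qquad v\in\Z^2.$$
\end{definition}

Lemma \ref{height}(1) gives
\begin{equation}\label{cocycle}
G_{T^{2v}x}(u)=G_x(u+v)-G_x(v),
\end{equation}
so $T_*$ is an action. It preserves $\mu^*$ by Fubini's theorem. With $e_1=(1,0)$ and $e_2=(0,1)$, its generators $T_*^{e_1}$ and $T_*^{e_2}$ are the maps $T^*_{\text{left}}$ and $T^*_{\text{down}}$ of \cite{H}. By Lemma \ref{height}(2),
\begin{equation}\label{steps}
|G_x(v+e_1)-G_x(v)|\le4,\qquad 4\le G_x(v+e_2)-G_x(v)\le12 .
\end{equation}
Both increments are determined by the four arrows of $x$ on $2v+B_2$.

\section{The coding as a subshift of finite type}\label{sft}

Let the alphabet $A$ consist of all pairs made of a $2\times2$ block of arrows and a word over $\{1,2\}$ of length at most $12$. Define $M:X^*\to A^{\Z^2}$ by
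$$M(x,c)_v=\Big(x|_{2v+B_2},\ \ (c_k)_{G_x(v)\le k<G_x(v+e_2)}\Big).$$
Thus the words in any one column, read upward, spell the whole sequence $c$. This alphabet differs from the one in \cite{H}, but the properties in Theorem \ref{main} are invariant under topological conjugacy.

\begin{definition}
Let $S$ be the set of points of $A^{\Z^2}$ that obey three rules.
\begin{enumerate}
\item The arrows form a domino tiling $x$.
\item The word at $v$ has length $G_x(v+e_2)-G_x(v)$. We assign to its letters, in order, the {\bf levels} $G_x(v),G_x(v)+1,\dots$
\item If $|j-j'|\le1$, then a letter at $(i,j)$ and a letter at $(i+1,j')$ are equal whenever their levels are equal.
\end{enumerate}
\end{definition}

The rules involve $G_x$ only through its differences at nearby sites. They are therefore local and shift invariant, and $S$ is a subshift of finite type.

\begin{lemma}\label{conj}
$M$ is a topological conjugacy from $(X^*,T_*)$ onto $S$.
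\end{lemma}

\begin{proof}
By construction $M$ is a continuous injection of the compact space $X^*$ into $S$, and it intertwines the actions by (\ref{cocycle}). Let $s\in S$ have tiling $x$. Each level occurs exactly once in each column, so each column spells an element of $\{1,2\}^\Z$. If level $k$ occurs at $(i,j)$, then (\ref{steps}) gives
$$G_x(i+1,j-1)\le G_x(i,j)\le k<G_x(i,j+1)\le G_x(i+1,j+2).$$
So in the next column it occurs at a site $(i+1,j')$ with $|j-j'|\le1$. By the third rule all columns spell the same sequence $c$, and $s=M(x,c)$.
\end{proof}

From now on we identify $X^*$ with $S$, and we write $Z_v=M(x,c)_v$ for the resulting field under $\mu^*$.

\section{Maximal entropy}\label{entropy}

We write $\ent$ for the topological entropy of a subshift and for the entropy of an invariant measure.

\begin{lemma}\label{mme}
$\ent(\mu^*)=\ent(S)$.
\end{lemma}

\begin{proof}
By (\ref{steps}), the pattern $Z_{B_n}$ is determined by $x|_{B_{2n}}$ and the colors $c_k$ with $|k|\le16n$. There are $2^{32n+1}$ choices for these colors, so $\ent(S)\le4\ent(X)$. On the other hand $Z_{B_n}$ determines $x|_{B_{2n}}$, so $\ent(\mu^*)\ge4\ent(\mu)=4\ent(X)$. The inequality $\ent(\mu^*)\le\ent(S)$ always holds.
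\end{proof}

\section{Completely positive entropy}\label{cpe}

We show that a tail event which depends on the colors would supply the reference level forbidden by Lemma \ref{nolevel}.

\begin{theorem}\label{isk}
The field $(Z_v)$ has trivial tail, and hence completely positive entropy.
\end{theorem}

\begin{proof}
Let $E$ be a tail event of $S$, and put $E_x=\{c:(x,c)\in E\}$. Suppose $x\sim x'$ and write $b=b(x,x')$. Then $G_x=G_{x'}+b$ outside a finite set, so $M(x,c)\sim M(x',\sigma^bc)$ for every $c$. It follows that
\begin{equation}\label{sections}
E_{x'}=\sigma^bE_x .
\end{equation}

Let $\tau_k$ be the map that changes the color $c_k$ and no other. Define the {\bf influence} of level $k$ by
$$p_k(x)=\PP(E_x\,\triangle\,\tau_kE_x).$$
This is a Borel function of $x$. From (\ref{sections}) and $\tau_k\sigma^b=\sigma^b\tau_{k+b}$ we get
\begin{equation}\label{influence}
p_k(x')=p_{k+b}(x).
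\end{equation}
Moreover $p_k(x)\to0$ as $|k|\to\infty$. Indeed, $E_x$ is within $\epsilon$ in measure of an event that depends on finitely many levels, and every other level has influence at most $2\epsilon$.

Let $Y$ be the set of $x$ for which some influence is positive. For $x\in Y$ the maximum of $p_k(x)$ is attained on a finite nonempty set of levels. Let $\ell(x)$ be the least of them. By (\ref{influence}), $Y$ is a tail event and $\ell(x)-\ell(x')=b(x,x')$ for $x\sim x'$ in $Y$. Lemma \ref{nolevel} gives $\mu(Y)=0$.

So for almost every $x$ the event $E_x$ is invariant, up to null sets, under changing finitely many colors. Kolmogorov's zero-one law gives $\PP(E_x)\in\{0,1\}$. By (\ref{sections}) and Corollary \ref{basetail}, $\PP(E_x)$ is almost surely constant. Thus $\mu^*(E)\in\{0,1\}$. Lemma \ref{standard}(1) completes the proof.
\end{proof}

\section{Not Bernoulli}\label{notb}

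\begin{lemma}\label{two}
If $U,P,Q$ are finite valued random variables and $P$ is independent of $Q$, then
$$H(U)\le H(U\mid P)+H(U\mid Q).$$
\end{lemma}

\begin{proof}
Since $I(Q;P)=0$, we have
$$H(U)-H(U\mid P)=I(U;P)\le I(U,Q;P)=I(U;P\mid Q)\le H(U\mid Q).\qedhere$$
\end{proof}

\begin{theorem}\label{notbern}
The field $(Z_v)$ is not a factor of an i.i.d.\ field. In particular it is not Bernoulli.
\end{theorem}

\begin{proof}
Suppose that $Z_v=F(T^v\omega)$, where $F$ is measurable and $\omega$ is i.i.d. Approximate $F$ in probability by an $A$-valued function $F'$ of finitely many coordinates, and put $W_v=F'(T^v\omega)$. By Fano's inequality we can arrange that
\begin{equation}\label{fano}
H(Z_v\mid W_v)\le1\qquad\text{for all } v.
\end{equation}
Fix $r\ge1$ so large that columns $0$ and $r$ of $W$ depend on disjoint sets of coordinates of $\omega$. For $n>2r$ let $\Lambda_i=\{i\}\times\{0,\dots,n-1\}$. Then $P=W_{\Lambda_0}$ and $Q=W_{\Lambda_r}$ are independent.

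Consider the word
$$U=(c_k)_{4r\le k<4n-4r},$$
which has entropy $4n-8r$. Put $K=G_x(r,0)$, so that $|K|\le4r$ by (\ref{steps}). The symbols $Z_{\Lambda_0}$ spell at least $4n$ consecutive colors starting with $c_0$, so they determine $U$. The symbols $Z_{\Lambda_r}$ spell at least $4n$ consecutive colors starting with $c_K$, so together with $K$ they also determine $U$. By (\ref{fano}),
$$H(U\mid P)\le n\qquad\text{and}\qquad H(U\mid Q)\le n+\log(8r+1).$$
Lemma \ref{two} now gives
$$4n-8r\le2n+\log(8r+1),$$
which is false for large $n$.
\end{proof}

We have proved Hoffman's theorem.

\begin{theorem}\label{main}
The system $(X^*,T_*)$ is topologically conjugate to a $\Z^2$ subshift of finite type, and $\mu^*$ is one of its measures of maximal entropy. With this measure the system has completely positive entropy, and it is not isomorphic to any Bernoulli shift.
\end{theorem}

\begin{proof}
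The four assertions are Lemma \ref{conj}, Lemma \ref{mme}, Theorem \ref{isk} and Theorem \ref{notbern}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} M. Aizenman, S. Goldstein and J. L. Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, {\em J. Stat. Phys.} 103 (2001), 601--618.

\bibitem{BP} R. Burton and R. Pemantle, Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances, {\em Ann. Probab.} 21 (1993), 1329--1371.

\bibitem{BS} R. Burton and J. E. Steif, Non-uniqueness of measures of maximal entropy for subshifts of finite type, {\em Ergodic Theory Dynam. Systems} 14 (1994), 213--235.

\bibitem{CPST} N. Chandgotia, R. Peled, S. Sheffield and M. Tassy, Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$, {\em Comm. Math. Phys.} 387 (2021), 621--647.

\bibitem{C} J.-P. Conze, Entropie d'un groupe ab\'elien de transformations, {\em Z. Wahrscheinlichkeitstheorie Verw. Gebiete} 25 (1972), 11--30.

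\bibitem{FO} N. A. Friedman and D. S. Ornstein, On isomorphism of weak Bernoulli transformations, {\em Adv. Math.} 5 (1970), 365--394.

\bibitem{GH} B. Gerencs\'er and V. Harangi, Mutual information decay for factors of i.i.d., {\em Ergodic Theory Dynam. Systems} 39 (2019), 3015--3030.

\bibitem{H99} C. Hoffman, A Markov random field which is $K$ but not Bernoulli, {\em Israel J. Math.} 112 (1999), 249--269.

\bibitem{H} C. Hoffman, Subshifts of finite type which have completely positive entropy, {\em Discrete Contin. Dyn. Syst.} 29 (2011), 1497--1516; arXiv:1201.0430.

\bibitem{dHS} F. den Hollander and J. E. Steif, On $K$-automorphisms, Bernoulli shifts and Markov random fields, {\em Ergodic Theory Dynam. Systems} 17 (1997), 405--415.

\bibitem{K} R. Kenyon, Conformal invariance of domino tiling, {\em Ann. Probab.} 28 (2000), 759--795.

\bibitem{PS} K. Petersen and K. Schmidt, Symmetric Gibbs measures, {\em Trans. Amer. Math. Soc.} 349 (1997), 2775--2811.

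\bibitem{R} D. Ruelle, {\em Thermodynamic Formalism}, Addison-Wesley, 1978.

\bibitem{S05} S. Sheffield, {\em Random Surfaces}, Ast\'erisque 304 (2005).

\bibitem{S06} S. Sheffield, Uniqueness of maximal entropy measure on essential spanning forests, {\em Ann. Probab.} 34 (2006), 857--864.

\end{thebibliography}

\end{document}
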